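\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vf}{\varphi}
\newcommand{\Zt}{Z^{\curvearrowright}}
\newcommand{\tr}{\operatorname{tr}}

\title{Dilute Instantons Exhaust the Double-Well Heat Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shapiro's theorem that, in a symmetric double well on $\RR^n$, the number of instantons during a Euclidean time $N/|\rho_\lambda|$ is asymptotically Poisson with mean $N$. Here $\rho_\lambda$ is the hopping coefficient. We bound each $k$-instanton sector only from below, by discarding the paths whose passages are not widely spaced. A stopping identity shows that
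\[
|\rho_\lambda|=(\mu-E_0)(1+o(1)),
\]
where $\mu$ is the Dirichlet ground-state energy of one well and $E_0$ is the true ground-state energy. It follows that the lower bounds already add up to the whole heat-kernel trace, so each of them is sharp. The proof needs no cluster estimates, large deviations or boundary heat-kernel bounds.
\end{abstract}

\section{Introduction}

When an even potential $V$ has two wells, tunneling separates the two lowest eigenvalues $E_0,E_1$ of
\[
H=-\Delta+\lambda^2V
\]
by an amount that is exponentially small in $\lambda$ \cite{Sim84,HS84}. Physicists compute this amount by treating the Euclidean paths as a dilute gas of instantons \cite{Col85}. Each crossing from one well to the other has a weight $|\rho_\lambda|$ and may occur at any time. The paths with $k$ crossings in time $\beta$ should then have relative weight $(\beta|\rho_\lambda|)^k/k!$.

Jona-Lasinio, Martinelli and Scoppola \cite{JMS81} studied tunneling through the hitting times of a diffusion. Bertini, Butt\`a and Di Ges\`u \cite{BBD25} obtained Poisson statistics for the interfaces of the one-dimensional quartic model. The closest work is that of Shapiro \cite{Sha26}, who treated general symmetric double wells in every dimension. He split a localized heat trace into sectors $Z_k(\beta)$ with exactly $k$ passages, defined $\rho_\lambda$ from $Z_1/Z_0$, and proved that the normalized sectors tend to a Poisson law at $\beta=N/|\rho_\lambda|$. The setting, the definitions and the theorem below are his.

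The hard part of that proof is the upper bound on $Z_k$. Passages can come in clusters, and the bound has to be summable in $k$. In \cite{Sha26} this is handled by expanding in defect kernels around a cycle. The expansion rests in turn on path large deviations, Agmon estimates and pointwise bounds on exit densities.

We avoid the upper bound altogether. Let $\mu$ be the ground-state energy of $H$ with one well removed, and take $\beta=N/|\rho_\lambda|$. We prove three facts:
\begin{align}
Z_k(\beta)&\geq 2\ee^{-\beta\mu}\Big(\frac{N^k}{k!}-o(1)\Big),\label{eq:a}\\
\sum_{k\geq0}Z_k(\beta)&=2\ee^{-\beta E_0}(1+o(1)),\label{eq:b}\\
\mu-E_0&=|\rho_\lambda|(1+o(1)).\label{eq:c}
\end{align}
By the last two, the total weight is $2\ee^{-\beta\mu}(\ee^N+o(1))$. The lower bounds \eqref{eq:a} use up all of it, so clusters can carry no weight in the limit.

The ingredients have precedents. Restricting to separated passages also gives the lower bound in \cite{Sha26}. Relation \eqref{eq:c} is the one suggested by the interaction matrix of Helffer and Sj\"ostrand \cite{HS84}. Our proof of it starts paths from the Dirichlet ground state, as is done with quasi-stationary distributions \cite{LLLP12}. The final step is Scheff\'e's argument \cite{Sch47}. What we add is the observation that \eqref{eq:c} replaces every upper bound, together with elementary proofs of \eqref{eq:a} and \eqref{eq:c}.

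Section~\ref{sec:trace} states the theorem, proves \eqref{eq:b}, derives the eigenvalue splitting and shows that $\rho_\lambda$ exists. Section~\ref{sec:hop} proves \eqref{eq:c}. Section~\ref{sec:sat} proves \eqref{eq:a} and concludes. The appendices are not used in the proof. They recover two auxiliary results of \cite{Sha26}, the flux formula and the bound uniform in $k$. That paper also determines $\lim\lambda^{-1}\log|\rho_\lambda|$ in a separate lemma, which we neither use nor reprove.

\subsection{Setting}

Let $n\geq1$ and $d\in\RR^n\setminus\{0\}$, and let $\lambda$ be large. We usually omit $\lambda$ from the notation. Let $A_\pm$ be the closed balls of radius $r:=\lambda^{-1/4}$ about $\pm d$. (Open balls have almost surely the same hitting times.) Let $\Omega$ be the component of $\RR^n\setminus A_-$ that contains $d$, and let $h$ be the Dirichlet realization of $H$ on $\Omega$. We assume the following, with constants $c_0,C_0>0$.
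\begin{enumerate}
\item $V\in C^2(\RR^n;[0,\infty))$ is even and vanishes only at $\pm d$. Its Hessian there is non-degenerate, and $\liminf_{|x|\to\infty}V(x)>0$.
\item The spectrum of $H$ begins with eigenvalues $E_0\leq E_1$, whose real normalized eigenfunctions $\psi_0,\psi_1$ are even and odd respectively. On $\{\psi_0,\psi_1\}^\perp$ we have $H\geq E_1+c_0\lambda$.
\item The spectrum of $h$ begins with an eigenvalue $\mu\leq C_0\lambda$, with normalized eigenfunction $\vf$. On $\vf^\perp$ we have $h\geq\mu+c_0\lambda$.
\end{enumerate}
All three are contained in the hypotheses of \cite[Section 1.1]{Sha26}. The pointwise hypothesis on $\vf$ made there is not needed. Below, $c,C>0$ are constants independent of $\lambda$ that may change from line to line.

We take the ground states $\vf$ and $\psi:=\psi_0$ strictly positive. The variational principle gives $0\leq E_0\leq\mu$. An odd pair of bumps of width $\lambda^{-1/2}$ at $\pm d$ has energy $O(\lambda)$, so after increasing $C_0$ we also have $E_1\leq C_0\lambda$. At distance at least $r/2$ from both minima, $\lambda^2V\geq c\lambda^{3/2}$. Since $\lambda^2\int Vf^2\leq C_0\lambda$ for each of the three eigenfunctions $f$,
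\begin{equation}\label{eq:loc}
\int_{\{|x-d|\geq r/2,\ |x+d|\geq r/2\}}f^2\leq C\lambda^{-1/2}
\qquad(f=\vf,\psi_0,\psi_1).
\end{equation}

We write $\EE_x$ for expectation over Brownian motion $\gamma$ with generator $\Delta$ started at $x$, and $p_t(x,y)$ for its transition density. Note that $\|p_t(x,\cdot)\|_2=(8\pi t)^{-n/4}$. We write $\WW^t_{x,y}$ for integration against the Brownian bridge measure of total mass $p_t(x,y)$.

By the Feynman--Kac formula \cite[Chapter 1]{Szn98}, $\ee^{-tH}$ has the symmetric kernel $\WW^t_{x,y}[\exp(-\lambda^2\int_0^tV(\gamma))]$. The kernel of $\ee^{-th}$ is the same integral over the paths that stay in $\Omega$. These kernels map $L^2$ into continuous functions, so the eigenvalue equations for the two semigroups hold at every point.

\section{The passage sectors and the eigenvalue splitting}\label{sec:trace}

Let $\chi:\RR^n\to[0,1]$ be smooth, even, supported in $A_+\cup A_-$, and equal to $1$ within distance $r/2$ of $\pm d$. With $Rf(x):=f(-x)$, put
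\[
Z(\beta):=\tr(\chi\ee^{-\beta H}\chi),\qquad
\Zt(\beta):=\tr(\chi\ee^{-\beta H}R\chi).
\]
For a path starting in $\Omega$, set $\tau_0:=0$ and
\[
\tau_j:=\inf\{t>\tau_{j-1}:(-1)^j\gamma(t)\in A_+\},\qquad
\cN_t:=\max\{j:\tau_j\leq t\}.
\]
Thus $\tau:=\tau_1$ is the exit time from $\Omega$, and $\cN_t$ counts the passages up to time $t$. For a path starting in $A_-$, apply these definitions to $-\gamma$. The $k$-passage sector is
\[
Z_k(\beta):=\int\chi(x)^2\,\WW^\beta_{x,(-1)^kx}\Big[\ee^{-\lambda^2\int_0^\beta V(\gamma)};\ \cN_\beta=k\Big]\dd x .
\]
The ball in which a path ends fixes the parity of $\cN_\beta$, so $Z\pm\Zt=\sum_k(\pm1)^kZ_k$. In particular
\[
\PP^{\rm instanton}_{\lambda,\beta}[\{k\}]:=\frac{Z_k(\beta)}{Z(\beta)+\Zt(\beta)}\qquad(k\geq0)
\]
is a probability distribution.

\begin{thm}[{\cite[Theorem 2.1]{Sha26}}]\label{thm:main}
For all large $\lambda$, the limit
\begin{equation}\label{eq:rho}
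\rho_\lambda:=-\lim_{\beta\to\infty}\frac{Z_1(\beta)}{\beta Z_0(\beta)}
\end{equation}
exists and is negative, and $|\rho_\lambda|\log\lambda\to0$. For every fixed $N>0$,
\[
\lim_{\lambda\to\infty}\ \sum_{k\geq0}\Big|\PP^{\rm instanton}_{\lambda,N/|\rho_\lambda|}[\{k\}]-\ee^{-N}\frac{N^k}{k!}\Big|=0 .
\]
\end{thm}

We begin with the total weight.

\begin{lem}[Total weight]\label{lem:total}
If $\beta\to\infty$ together with $\lambda$, then
\[
Z(\beta)+(-1)^j\Zt(\beta)=2\ee^{-\beta E_j}(1+o(1))\qquad(j=0,1).
\]
\end{lem}

\begin{proof}
For $t\geq2$, factor $\ee^{-tH}(1+(-1)^jR)$ as $\ee^{-H}\cdot\ee^{-(t-2)H}(1+(-1)^jR)\cdot\ee^{-H}$. The rows and columns of $\ee^{-H}$ have $L^2$ norm at most $1$. Applying Assumption 2 to the middle factor gives
\begin{equation}\label{eq:full}
\big|\ee^{-tH}(x,y)+(-1)^j\ee^{-tH}(x,-y)-2\ee^{-tE_j}\psi_j(x)\psi_j(y)\big|
\leq2\ee^{-tE_j}\,\ee^{2C_0\lambda-c_0\lambda(t-2)}.
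\end{equation}
Put $t=\beta$ and $y=x$, and integrate against $\chi^2$. By \eqref{eq:loc}, $\|\chi\psi_j\|_2\to1$.
\end{proof}

As in \cite{Sha26}, the splitting is read off from the parity of the number of passages.

\begin{cor}
$E_1-E_0=2|\rho_\lambda|(1+o(1))$.
\end{cor}

\begin{proof}
At $\beta=1/|\rho_\lambda|$, the ratio $(Z-\Zt)/(Z+\Zt)$ tends to $\sum_k(-1)^k\ee^{-1}/k!=\ee^{-2}$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:total} it equals $\ee^{-\beta(E_1-E_0)}(1+o(1))$.
\end{proof}

\subsection{The passage kernels}

Put $M_t:=\exp\int_0^t(\mu-\lambda^2V(\gamma))$, and define operators $T_k(t)$ on $L^2(\Omega)$ by the kernels
\[
T_k(t;x,y):=\WW^t_{x,(-1)^ky}[M_t;\ \cN_t=k]\qquad(x,y\in\Omega).
\]
By reflection symmetry,
\begin{equation}\label{eq:ZT}
Z_k(\beta)=2\ee^{-\beta\mu}\int_{A_+}\chi(x)^2\,T_k(\beta;x,x)\dd x.
\end{equation}
On the event $\{\cN_s=i\}$, the path $(-1)^i\gamma(s+\cdot)$ starts in $\Omega$, and its passages are the remaining passages of $\gamma$. Conditioning on $\gamma(s)$ therefore gives
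\begin{equation}\label{eq:conv}
T_k(s+t)=\sum_{i+j=k}T_i(s)T_j(t),
\end{equation}
as an identity of kernels at every point. Also $0\leq T_k(t;x,y)\leq\ee^{t\mu}p_t(x,(-1)^ky)$, so
\begin{equation}\label{eq:rows}
\|T_k(t)\|\leq\ee^{t\mu},\qquad
\|T_k(t;x,\cdot)\|_2,\ \|T_k(t;\cdot,x)\|_2\leq\ee^{t\mu}(8\pi t)^{-n/4}.
\end{equation}

Let $P$ be the orthogonal projection onto $\vf$, and write
\[
U_t:=T_0(t)=\ee^{-t(h-\mu)},\qquad J:=T_1(1),\qquad q:=\langle\vf,J\vf\rangle .
\]
Then $\|U_t\|\leq1$, $U_t\vf=\vf$, $\|U_t-P\|\leq\ee^{-c_0\lambda t}$ and $PJP=qP$. The strong Markov property at $\tau$ gives
\[
(J\vf)(x)=\EE_x\big[M_\tau\,(U_{1-\tau}\vf)(-\gamma(\tau));\ \tau\leq1\big].
\]
Hence
\begin{equation}\label{eq:q}
q=\int_\Omega\vf(x)\,\EE_x\big[M_\tau\,\vf(-\gamma(\tau));\ \tau\leq1\big]\dd x>0.
\end{equation}

\begin{lem}[Widely spaced passages]\label{lem:dilute}
If $k\geq0$, $t_0,\dots,t_k\geq L\geq2$ and $x\in\Omega$, then
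\[
\big|(U_{t_0}JU_{t_1}\cdots JU_{t_k})(x,x)-q^k\vf(x)^2\big|
\leq(k+1)\,\ee^{(k+2)\mu-c_0\lambda(L-2)}.
\]
\end{lem}

\begin{proof}
Write the product as $U_1BU_1$. The operator $B$ alternates $k+1$ factors $U_t$, each with $t\geq L-2$, with $k$ factors $J$. Replacing the factors $U_t$ by $P$ one at a time gives
\[
\|B-q^kP\|\leq(k+1)\,\ee^{k\mu-c_0\lambda(L-2)}.
\]
The diagonal value is $\langle u,Bu\rangle$ with $u:=U_1(x,\cdot)$. Finally $\|u\|_2\leq\ee^\mu$ and $\langle u,\vf\rangle=\vf(x)$.
\end{proof}

\begin{lem}\label{lem:limit}
The limit \eqref{eq:rho} exists, and $\rho_\lambda=-q$.
\end{lem}

\begin{proof}
Fix $\lambda$. Let $\beta\geq4$ and $m:=\lfloor\beta\rfloor-1$. By \eqref{eq:conv},
\[
T_1(\beta)=\sum_{j=0}^{m-1}U_jJU_{\beta-1-j}+U_mT_1(\beta-m).
\]
Each term has kernel at most $\ee^{3\mu}$. To see this, use \eqref{eq:rows} for a row of an initial factor $U_1$ or $J$, for a column of a final factor $U_1$ or $T_1(\beta-m)$, and for the norm of what lies between.

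Lemma~\ref{lem:dilute} applies to the terms with $2\leq j\leq m-2$, with $L=\min(j,\beta-1-j)$. The sum of the resulting errors is bounded independently of $\beta$, and only four other terms remain. Thus $T_1(\beta;x,x)/\beta\to q\vf(x)^2$ uniformly on $A_+$. The same lemma with $k=0$ gives $T_0(\beta;x,x)\to\vf(x)^2$ uniformly. Insert both limits in \eqref{eq:ZT}.
\end{proof}

\section{Asymptotics for the hopping coefficient}\label{sec:hop}

Let $\delta:=\mu-E_0\in[0,\mu]$ be the energy cost of removing one well.

\begin{prop}[Energy shift]\label{prop:shift}
We have $\delta=O(\lambda^{-1/2})$ and $\delta=q(1+o(1))$.
\end{prop}

The proof uses two rough bounds. Their role is to show that crossing the barrier costs much more than moving around inside $A_+$.

\begin{lem}\label{lem:rough}
There is $b>0$, independent of $\lambda$, such that for all $x\in A_+$,
\[
\textup{(i)}\quad\vf(x)\geq\ee^{-C\lambda^{3/4}},\qquad\qquad
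\textup{(ii)}\quad\EE_x\Big[\ee^{-\lambda^2\int_0^\tau V(\gamma)};\ \tau<\infty\Big]\leq2\ee^{-b\lambda}.
\]
\end{lem}

\begin{proof}
(i) By \eqref{eq:loc}, $\int_{A_+}\vf^2\to1$. The volume of $A_+$ tends to $0$, so $\max_{A_+}\vf\geq1$.

Harnack's inequality \cite[Theorem 8.20]{GT01} says that a positive solution of $\Delta u=wu$ on $\{|z|<4\}$ satisfies $\sup_{|z|\leq1}u\leq C\inf_{|z|\leq1}u$, where $C$ depends only on $n$ and a bound for $|w|$. For $x\in A_+$ apply it to $u(z)=\vf(x+z/\lambda)$. Here $w(z)=V(x+z/\lambda)-\mu/\lambda^2$ is bounded uniformly in $x$ and $\lambda$. So $\vf$ changes by at most a fixed factor over a step of length $1/\lambda$ in $A_+$. Any two points of $A_+$ are joined by at most $2\lambda^{3/4}+1$ such steps.

(ii) Let $\xi(x):=x\cdot d/|d|$ and $\ell:=|d|/2$. The slab $\{|\xi|\leq\ell\}$ separates the two balls, and on it $V\geq\kappa^2$ for some fixed $\kappa>0$. Before time $\tau$, the path must hit $\{\xi=0\}$ and then leave the slab. Let $\sigma$ be the time between these two events. Stopping the martingale $\ee^{-\lambda^2\kappa^2t}\cosh(\lambda\kappa\,\xi(\gamma(t)))$ gives
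\[
\EE_x\big[\ee^{-\lambda^2\kappa^2\sigma}\big]=1/\cosh(\lambda\kappa\ell).
\]
Take $b:=\kappa\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Since $\psi=\ee^{E_0/\lambda}\ee^{-H/\lambda}\psi$, we have $\|\psi\|_\infty\leq C\lambda^{n/4}$. By the Feynman--Kac formula, $\ee^{-\delta t}M_t\psi(\gamma(t))$ is a martingale. Stopping it at $\min(t,\tau)$ yields
\begin{equation}\label{eq:stop}
\psi(x)=\ee^{-\delta t}(U_t\psi)(x)+\EE_x\big[\ee^{-\delta\tau}M_\tau\,\psi(\gamma(\tau));\ \tau\leq t\big]\qquad(x\in\Omega).
\end{equation}
We use this identity twice.

\emph{Step 1: $\psi$ is nearly proportional to $\vf$ on $A_+$.} Let $\alpha:=\int_\Omega\vf\psi>0$. For $t>1/\lambda$ we have $U_t\psi-\alpha\vf=U_{1/\lambda}(U_{t-1/\lambda}-P)\psi$. By \eqref{eq:rows},
\begin{equation}\label{eq:relax}
\|U_t\psi-\alpha\vf\|_\infty\leq C\lambda^{n/4}\ee^{-c_0\lambda t}.
\end{equation}
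Take $t=s:=b/(2C_0)$ in \eqref{eq:stop} and multiply by $\ee^{\delta s}$. On $\{\tau\leq s\}$ we have $\delta(s-\tau)+\mu\tau\leq\mu s\leq b\lambda/2$. By Lemma~\ref{lem:rough}(ii), the last term is then at most $C\lambda^{n/4}\ee^{-b\lambda/2}$ on $A_+$. Hence
\begin{equation}\label{eq:add}
\ee^{\delta s}\psi=\alpha\vf+O(\ee^{-c\lambda})\qquad\text{uniformly on }A_+.
\end{equation}
Because $\psi$ is even, \eqref{eq:loc} shows that its norms in $L^2(A_+)$ and in $L^2(\Omega)$ both equal $2^{-1/2}+O(\lambda^{-1/2})$. The second norm is at least $\alpha$. Taking $L^2(A_+)$ norms in \eqref{eq:add} therefore gives
\[
\ee^{\delta s}\big(2^{-1/2}-C\lambda^{-1/2}\big)\leq\alpha+C\ee^{-c\lambda}\leq2^{-1/2}+C\lambda^{-1/2}.
\]
Since $\delta\geq0$ and $s$ is fixed, $\delta=O(\lambda^{-1/2})$ and $\alpha\to2^{-1/2}$. By Lemma~\ref{lem:rough}(i), the error in \eqref{eq:add} is $o(\vf)$. Thus
\begin{equation}\label{eq:ratio}
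\psi=\alpha\vf\,(1+o(1))\qquad\text{uniformly on }A_+.
\end{equation}

\emph{Step 2: pairing with $\vf$.} Take $t=1$ in \eqref{eq:stop}, multiply by $\vf$ and integrate over $\Omega$. Since $\langle\vf,U_1\psi\rangle=\alpha$ and $\psi$ is even,
\[
(1-\ee^{-\delta})\,\alpha=\int_\Omega\vf(x)\,\EE_x\big[\ee^{-\delta\tau}M_\tau\,\psi(-\gamma(\tau));\ \tau\leq1\big]\dd x .
\]
Here $-\gamma(\tau)\in A_+$, the integrand is nonnegative, and $\ee^{-\delta}\leq\ee^{-\delta\tau}\leq1$. By \eqref{eq:ratio} and \eqref{eq:q}, the right side is $\alpha q(1+o(1))$. As $\delta\to0$, this gives $\delta=q(1+o(1))$.
\end{proof}

\section{Exhausting the heat kernel trace}\label{sec:sat}

Fix $N>0$ and let $\beta:=N/q$. By Proposition~\ref{prop:shift}, $q\to0$, so $\beta\to\infty$.

\begin{lem}[Dilute lower bound]\label{lem:lower}
For each fixed $k\geq0$,
\[
\liminf_{\lambda\to\infty}\ \tfrac12\ee^{\beta\mu}Z_k(\beta)\geq\frac{N^k}{k!}.
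\]
\end{lem}

\begin{proof}
Let $L:=\lceil q^{-1/2}\rceil$, so that $L\to\infty$ and $L=o(\beta)$. Cut $[0,\beta]$ at the integers. By \eqref{eq:conv}, $T_k(\beta)$ is a sum of nonnegative kernels, one for each way of distributing $k$ passages among the resulting intervals. Keep only the terms
\[
U_{t_0}JU_{t_1}\cdots JU_{t_k},\qquad
t_0,\dots,t_{k-1}\in\mathbb{Z},\quad t_0,\dots,t_k\geq L,\quad t_0+\dots+t_k=\beta-k.
\]
Their number is
\[
\binom{\lfloor\beta\rfloor-(k+1)L}{k}=\frac{\beta^k}{k!}(1+o(1)).
\]
Since $\mu\leq C_0\lambda$ and $L\to\infty$, the error in Lemma~\ref{lem:dilute} is at most $\ee^{-L}$ for large $\lambda$. By the choice of $L$, this is $o(q^k)$. Now \eqref{eq:ZT} gives
\[
\tfrac12\ee^{\beta\mu}Z_k(\beta)\geq\frac{(\beta q)^k}{k!}(1+o(1))\Big(\int_{A_+}\chi^2\vf^2-o(1)\Big).
\]
The integral tends to $1$ by \eqref{eq:loc}, and $\beta q=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
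By Lemma~\ref{lem:limit} and \eqref{eq:q}, $\rho_\lambda=-q$ exists and is negative. Proposition~\ref{prop:shift} gives $|\rho_\lambda|\log\lambda\to0$ and $\beta\delta\to N$. By Lemma~\ref{lem:total},
\[
Z(\beta)+\Zt(\beta)=2\ee^{-\beta\mu}\ee^{\beta\delta}(1+o(1))=2\ee^{-\beta\mu}\ee^{N}(1+o(1)).
\]
Write $a_k:=\PP^{\rm instanton}_{\lambda,\beta}[\{k\}]$ and $\pi_k:=\ee^{-N}N^k/k!$. Lemma~\ref{lem:lower} now says that $\liminf a_k\geq\pi_k$ for every $k$. Both sequences sum to $1$, so
\[
\sum_k|a_k-\pi_k|=2\sum_k(\pi_k-a_k)_+\longrightarrow0
\]
by dominated convergence, since $(\pi_k-a_k)_+\leq\pi_k$.
\end{proof}

In particular $Z_k(\beta)/Z_0(\beta)=a_k/a_0\to N^k/k!$ for every $k$.

\appendix

\section{The flux formula}

\begin{prop}
If $\nu$ is the outward unit normal of $\Omega$, then
\[
\rho_\lambda=\int_{\partial\Omega}(\nu\cdot\nabla\vf)(y)\,\vf(-y)\dd y .
\]
\end{prop}

\begin{proof}
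By elliptic regularity, $\vf$ is $C^2$ up to $\partial\Omega$, where it vanishes. Choose $g\in C_c^2(\RR^n)$ with $g(y)=\vf(-y)$ near $A_-$. It\^o's formula, stopped at $\min(1,\tau)$, gives
\[
\EE_x[M_\tau g(\gamma(\tau));\ \tau\leq1]+(U_1g)(x)=g(x)-\int_0^1\big(U_t(H-\mu)g\big)(x)\dd t .
\]
Integrate against $\vf$, using \eqref{eq:q} and $U_t\vf=\vf$. Then Green's identity gives
\[
q=-\int_\Omega\vf\,(H-\mu)g=\int_\Omega(\vf\Delta g-g\Delta\vf)=-\int_{\partial\Omega}g\,\nu\cdot\nabla\vf .\qedhere
\]
\end{proof}

\section{A geometric bound on all sectors}

\begin{prop}
Fix $N>0$ and let $\beta=N/|\rho_\lambda|$. There is $C_N$ such that $Z_k(\beta)\leq C_N2^{-k}Z_0(\beta)$ for all $k\geq0$ and all large $\lambda$.
\end{prop}

\begin{proof}
For $x\in A_+$, let $F_x(t)$ be the last term of \eqref{eq:stop} divided by $\psi(x)$. By \eqref{eq:relax}, \eqref{eq:ratio} and Lemma~\ref{lem:rough}(i), $U_t\psi=\psi(1+o(1))$ uniformly on $A_+$ and in $t\geq1$. Thus $F_x(t)\leq\delta t+o(1)$ uniformly for $t\geq1$. Since $F_x$ is increasing and $\delta\to0$, the same holds for all $t\geq0$. It follows that
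\[
\int_0^\infty\ee^{-5\delta t}\dd F_x(t)=5\delta\int_0^\infty\ee^{-5\delta t}F_x(t)\dd t\leq\tfrac15+o(1)\leq\tfrac14 .
\]
Iterating with the strong Markov property and reflection symmetry gives
\begin{equation}\label{eq:iter}
\EE_x\big[\ee^{-6\delta\tau_j}M_{\tau_j}\psi(\gamma(\tau_j));\ \tau_j<\infty\big]\leq4^{-j}\psi(x)\qquad(x\in A_+,\ j\geq0).
\end{equation}

On $A_+\cup A_-$ we have $\psi\geq\ee^{-C\lambda^{3/4}}$. For $x,y$ in this set and $t\geq\beta/2$, \eqref{eq:full} therefore gives
\[
\ee^{-tH}(y,x)+\ee^{-tH}(y,-x)\leq3\ee^{-tE_0}\psi(x)\psi(y).
\]
Apply this to the part of the path after $\tau_j$, and then use \eqref{eq:iter}. The paths with $\tau_j\leq\beta/2$ contribute to $Z+\Zt$ at most
\[
6\ee^{-\beta E_0}\int_{A_+}\psi(x)\,\EE_x\big[\ee^{-\delta\tau_j}M_{\tau_j}\psi(\gamma(\tau_j));\ \tau_j\leq\beta/2\big]\dd x
\leq3\ee^{-\beta E_0+5\delta\beta/2}\,4^{-j}.
\]

Now let $j=\lfloor k/2\rfloor$. If a path has $k$ passages, then either it or its time reversal has $\tau_j\leq\beta/2$. The path measure that defines $Z+\Zt$ is invariant under time reversal. Hence
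\[
Z_k(\beta)\leq12\,\ee^{-\beta E_0+5\delta\beta/2}\,2^{-k}.
\]
Finally, $\delta\beta\to N$, and $Z_0(\beta)=2\ee^{-\beta E_0-N}(1+o(1))$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:total}.
\end{proof}

\begin{thebibliography}{LLLP12}
\bibitem[BBD25]{BBD25} Bertini, L., Butt\`a, P., Di Ges\`u, G.: Asymptotics of the $\phi^4_1$ measure in the sharp interface limit. Arch. Ration. Mech. Anal. \textbf{249}, 60 (2025).
\bibitem[Col85]{Col85} Coleman, S.: The uses of instantons. In: Aspects of Symmetry, 265--350. Cambridge University Press (1985).
\bibitem[GT01]{GT01} Gilbarg, D., Trudinger, N. S.: Elliptic Partial Differential Equations of Second Order. Springer (2001).
\bibitem[HS84]{HS84} Helffer, B., Sj\"ostrand, J.: Multiple wells in the semi-classical limit I. Comm. Partial Differential Equations \textbf{9}, 337--408 (1984).
\bibitem[JMS81]{JMS81} Jona-Lasinio, G., Martinelli, F., Scoppola, E.: New approach to the semiclassical limit of quantum mechanics. I. Comm. Math. Phys. \textbf{80}, 223--254 (1981).
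\bibitem[LLLP12]{LLLP12} Le Bris, C., Leli\`evre, T., Luskin, M., Perez, D.: A mathematical formalization of the parallel replica dynamics. Monte Carlo Methods Appl. \textbf{18}, 119--146 (2012).
\bibitem[Sch47]{Sch47} Scheff\'e, H.: A useful convergence theorem for probability distributions. Ann. Math. Statist. \textbf{18}, 434--438 (1947).
\bibitem[Sha26]{Sha26} Shapiro, J.: Instantons in a double-well are Poisson distributed. arXiv:2608.23342 (2026).
\bibitem[Sim84]{Sim84} Simon, B.: Semiclassical analysis of low lying eigenvalues, II. Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).
\bibitem[Szn98]{Szn98} Sznitman, A.-S.: Brownian Motion, Obstacles and Random Media. Springer (1998).
\end{thebibliography}

\end{document}
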